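\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linktocpage}

\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bV{{\mathbb V}}
\newcommand\bW{{\mathbb W}}
\newcommand\Z{{\mathbb Z}}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
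\newtheorem{question}[theorem]{Question}

\title[Uniform Shafarevich finiteness]{A simpler proof of uniform Shafarevich finiteness over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engel, Lin and Tayou proved that a moduli stack with an immersive period map receives only finitely many maps with maximal algebraic monodromy from a given smooth variety, and that their number stays bounded as the variety moves in a family.

We give a more elementary proof. From Hodge theory it takes only the curvature of the Griffiths line bundle and the Schwarz lemma. It uses no o-minimality, no theory of degenerating Hodge structures, and no compactification of the stack.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

At the 1962 Congress in Stockholm, Shafarevich \cite{Sha} raised a finiteness problem for curves with prescribed bad reduction. Over function fields, and for fibers of any dimension, it takes the following form.

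\begin{question}
Fix a smooth complex quasiprojective variety $\cS$ and a moduli stack $\cM$ of polarized projective manifolds. Is the set of non-isotrivial families $\cS\to\cM$ finite?
\end{question}

For curves of genus at least two the answer is yes, by Parshin and Arakelov \cite{Par,Ara}. In higher dimension a further hypothesis is needed, because families of abelian varieties \cite{Fal} and of hypersurfaces \cite{VZ} can deform. Engel, Lin and Tayou \cite{ELT} showed that for hypersurfaces it suffices to ask that the family be \emph{Hodge-generic}, meaning that its primitive cohomology has the same generic Mumford--Tate group as that of the universal family.

\begin{theorem}[\cite{ELT}]\label{thm:hypersurfaces}
Consider smooth complete intersections in projective space of fixed positive dimension and fixed degrees $d_i\geq 2$, other than quadrics and even-dimensional intersections of two quadrics. The non-isotrivial Hodge-generic families of such varieties over $\cS$ are finite in number. This number is bounded as $\cS$ ranges over the fibers of a smooth family, for instance over all curves of genus $g$ with $r$ punctures.
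\end{theorem}

\subsection{Main contribution and earlier work}

Theorem \ref{thm:hypersurfaces} rests on the main theorem of \cite{ELT}, of which this note gives a new proof. The \emph{algebraic monodromy group} of a local system is the identity component of the Zariski closure of its monodromy group.

\begin{theorem}[\cite{ELT}]\label{thm:main}
Let $\cM$ be a connected, smooth, separated Deligne--Mumford stack of finite type over $\bC$. Let $\bV$ be a polarized integral variation of Hodge structure on $\cM$ with immersive period map and algebraic monodromy group $H$.

For every smooth quasiprojective variety $\cS$, the morphisms $f\colon\cS\to\cM$ for which $f^*\bV$ has algebraic monodromy group $H$ fall into finitely many isomorphism classes. If $\cC\to\cT$ is a smooth morphism of varieties, the number of classes for $\cS=\cC_t$ is bounded independently of $t$.\footnote{On a disconnected base, the monodromy condition is imposed on each component. In \cite{ELT}, $\cM$ is also assumed to be a moduli stack of polarized varieties, which plays no role here.}
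\end{theorem}

The proof in \cite{ELT} combines four results. They are the ampleness of the Griffiths line bundle, obtained by o-minimal methods in \cite{BBT}; the Arakelov inequality for its Deligne extension; the boundedness theorem of Kov\'acs--Lieblich for compactifiable stacks \cite{KL}; and Peters' deformation theory of period maps \cite{Pet}. Closely related statements are due to Javanpeykar--Litt \cite{JL} and Chen--Hu--Sun--Zuo \cite{CHSZ}. Over a fixed base one can also prove finiteness statements from Deligne's finiteness theorem for monodromy \cite{Del87}, as in \cite{JL}, but that argument does not give a uniform bound when the base degenerates.

We use none of these results. The main step is to bound the degree of a curve by its Hodge area (Theorem \ref{thm:degree}). This inequality is known, and the closest earlier work is that of Deng \cite{Den} and Cadorel--Deng \cite{CD}. The latter already avoids o-minimality and the nilpotent orbit theorem. It extends the Hodge form as a current on a normal crossings compactification, applies Boucksom's bigness criterion \cite{Bou}, and passes to a K\"ahler current with analytic singularities. Our contribution is twofold.
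\begin{enumerate}
\item We obtain the inequality from a dimension count on an affine open set. The analytic tools are H\"ormander's $L^2$ theorem and Bishop's extension theorem.
\item We observe that rigidity holds for \emph{rational} maps along which the local system is unramified. We can therefore cut $\cM$ into small pieces and count on each piece separately, so that no global projectivity or compactification is needed.
\end{enumerate}

Several ideas are borrowed. Sommese \cite{Som} applied $L^2$ estimates to the Griffiths bundle. Combining such estimates with Siegel's count of jets is a standard technique on noncompact manifolds, see \cite{Dem85,NT}. The two commuting monodromy groups of a non-rigid family underlie the rigidity arguments of \cite{Fal,Pet,VZ,CHSZ}. Deriving uniformity from a parameter space over a family of base curves follows \cite{Cap,KL}.

\subsection{Strategy of the proof}

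The Schwarz lemma bounds the area of a curve by its Euler characteristic. To pass from area to degree, we work on an affine piece of dimension $n$ and let $L$ be the Griffiths bundle. H\"ormander's theorem gives about $k^n$ sections of $L^k$ whose order of growth at infinity does not depend on $k$. A convexity argument, which takes the place of Kodaira's lemma, shows that extra decay in a given coordinate costs only $O(k^{n-1})$ linear conditions. Jensen's formula for the resulting sections is the degree bound.

Maps of bounded degree from curves of bounded topology form a scheme of finite type. If a map with maximal monodromy moves along a curve $B$, then the monodromy along $B$ centralizes $H$. It is thus virtually abelian, which forces the map to be constant along $B$.

\subsection{Organization of the paper}

The degree bound is proved in \S\ref{sec:bounded}. Rigidity and Theorem \ref{thm:main} are proved in \S\ref{sec:rigid}, where stacks enter only in \S\ref{sec:proof}. Theorem \ref{thm:hypersurfaces} is deduced in \S\ref{sec:examples}.

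\section{Boundedness results}\label{sec:bounded}

\subsection{Hodge-theoretic background}

A \emph{curve} is a smooth connected complex algebraic curve. It has \emph{type} $(g,r)$ if it has genus $g$ and $r$ punctures. The degree of a map from a curve to $\bP^N$ is the degree of the pullback of $\cO(1)$ to its smooth completion. We normalize $dd^c$ so that $dd^c\log|w|$ is the Dirac mass at $0\in\bC$.

A \emph{variation} is a polarized integral variation of Hodge structure $\bV$, with Hodge filtration $\cF^\bullet$ and period domain $\cD$. Its Griffiths line bundle $L=\bigotimes_p\det\cF^p$ carries the Hodge metric, whose Chern form we denote by $\omega$. Thus a nonzero holomorphic section $\sigma$ of $L^k$ satisfies
\[
dd^c\log|\sigma|=[\divi\sigma]-k\omega .
\]
We need two local facts.
\begin{enumerate}
\item[(G1)] Up to a positive constant, $\omega$ is the pullback of the invariant Hodge metric of $\cD$ by the period map \cite[Proposition 7.15]{Gri}. In particular $\omega\geq0$, and $\omega$ is K\"ahler if the period map is immersive.
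\item[(G2)] (Schwarz lemma.) For a variation on a disc, $\omega$ is at most a constant times the Poincar\'e form. The constant depends only on $\cD$ \cite[\S9]{GS}, \cite[(3.17)]{Sch}.
\end{enumerate}
For a map $f$ from a curve $C$ to the base of $\bV$, put $\area(f)=\int_Cf^*\omega$. By (G2) this vanishes unless $C$ is hyperbolic, so Gauss--Bonnet gives in all cases
\begin{equation}\label{eq:area}
\area(f)\leq c_{\cD}\,|\chi(C)| .
\end{equation}

\subsection{Degree and area}

\begin{theorem}\label{thm:degree}
Let $U$ be a smooth connected variety carrying a variation with immersive period map. There are a dense Zariski open subset $U^\circ\subset U$, a locally closed embedding $U^\circ\subset\bP^N$ and a constant $c$ such that
\[
\deg f\leq c\cdot\area(f)
\]
for every morphism $f$ from a curve to $U^\circ$.
\end{theorem}

We may assume $n=\dim U\geq1$. By Noether normalization, after shrinking $U$ we may assume that $U$ is closed in $\bC^N$ and that
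\[
\pr=(z_1,\dots,z_n)\colon U\longrightarrow\Omega=\{\Delta\neq0\}\subset\bC^n
\]
is finite \'etale, for some polynomial $\Delta$. Write $\|z\|=(1+\sum_{i=1}^N|z_i|^2)^{1/2}$, and $\langle u\rangle=(1+|u|^2)^{1/2}$ for a coordinate $u\in\{z_1,\dots,z_N\}$. For integers $k\geq1$ and $j\geq0$, let
\[
E(k,j)=\bigl\{\text{holomorphic sections $\sigma$ of $L^k$ on $U$ with }|\sigma|=O(\|z\|^j)\bigr\}.
\]

\begin{lemma}\label{lem:jensen}
Let $u$ be a coordinate, let $m\geq0$, and let $\sigma\in E(k,j)$ satisfy $|\sigma|\langle u\rangle^m=O(\|z\|^j)$. If $f\colon C\to U$ is a morphism from a curve and $f^*\sigma\not\equiv0$, then
\[
\deg\divi(f^*\sigma)+m\deg(u\circ f)\leq k\area(f)+j\deg f .
\]
\end{lemma}

\begin{proof}
The function $\psi=f^*\log\bigl(|\sigma|\langle u\rangle^m\|z\|^{-j}\bigr)$ is bounded above, and
\[
dd^c\psi=[\divi f^*\sigma]+m\,dd^c\log\langle u\circ f\rangle-k\,f^*\omega-j\,dd^c\log\|f\| .
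\]
The total masses of the four positive measures on the right are the four terms of the inequality, and the last three are finite. At each puncture $x$, choose a local coordinate $w$ and let $\mu_x(t)$ be the mean of $\psi$ on the circle $|w|=e^{-t}$. By Green's formula, the integral of $dd^c\psi$ outside the discs $|w|\leq e^{-t_x}$ equals $\sum_x\mu_x'(t_x)$, provided that their boundaries miss the zeros of $f^*\sigma$. Each $\mu_x$ is continuous, piecewise smooth and bounded above, so $\liminf_{t\to\infty}\mu_x'(t)\leq0$. Let the $t_x$ tend to infinity along sequences realizing these lower limits.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\dim E(k,j)=O\bigl((k+j)^n\bigr)$. The zero set of a nonzero $\sigma\in E(k,j)$ is not Zariski dense in $U$.
\end{lemma}

\begin{proof}
Let $\ell\subset\bC^n$ be a line meeting $\Omega$, and let $C$ be a component of $\pr^{-1}(\ell)$. Its degree is at most $\deg U$. It is an unramified cover, of degree at most $\deg(\pr)$, of a line with at most $\deg\Delta$ points removed, so its area is bounded by \eqref{eq:area}. By Lemma \ref{lem:jensen} with $m=0$, there is an integer $A$, independent of $\ell,k,j$, such that each $\sigma\in E(k,j)$ either vanishes identically on $C$ or has at most $A(k+j)$ zeros on $C$, counted with multiplicity.

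Fix $x\in U$. The curves $C$ through $x$ cover a neighborhood of $x$, so a nonzero $\sigma$ vanishes at $x$ to order at most $A(k+j)$. Hence $E(k,j)$ injects into the space of jets of that order, which proves the first claim.

For the second, $Y=\pr(\{\sigma=0\})$ is empty or a closed analytic hypersurface of $\Omega$. If $\ell$ meets $\Omega\setminus Y$, then $\sigma$ vanishes identically on no component of $\pr^{-1}(\ell)$, since each of them surjects onto $\ell\cap\Omega$. So almost every line meets $Y$ in at most $A(k+j)\deg(\pr)$ points. By Crofton's formula, $Y$ has finite Fubini--Study volume. Bishop's theorem \cite[Theorem 3]{Bis} says that a pure-dimensional analytic set of finite volume in the complement of an analytic subset has analytic closure. The closure of $Y$ in $\bP^n$ is therefore analytic, and algebraic by Chow's theorem.
\end{proof}

\begin{lemma}\label{lem:lower}
There are positive integers $j_0$ and $q$ such that $\dim E(qs,j_0)\geq\binom sn$ for all integers $s\geq n$.
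\end{lemma}

\begin{proof}
Let $dV$ be the pullback of Lebesgue measure by $\pr$. We first find $j_0$, \emph{independent of $k$}, such that every holomorphic section $\sigma$ of $L^k$ with $\int_U|\sigma|^2dV<\infty$ lies in $E(k,j_0)$.

The regular function $1/\Delta$ on $U$ and the derivatives of $\Delta$ on $\bC^n$ grow polynomially. So there are $\varepsilon>0$ and an integer $b\geq1$ such that, for $y\in U$ and $\delta=\varepsilon\|y\|^{-b}$, the ball of radius $2\delta$ about $\pr(y)$ lies in $\Omega$. It lifts to a ball about $y$ with coordinates $w=\pr-\pr(y)$. Applying (G2) to linear discs of radius $\delta$ gives $\omega\leq\kappa\,\delta^{-2}dd^c|w|^2$ on $\{|w|<\delta\}$, with $\kappa$ depending only on $\cD$. Thus $\log|\sigma|+k\kappa|w|^2/\delta^2$ is plurisubharmonic there, and the mean value inequality yields
\[
|\sigma(y)|^2\leq\frac{e^{2k\kappa}}{\operatorname{vol}\{|w|<\delta\}}\int_U|\sigma|^2dV=O(\|y\|^{2bn}).
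\]
So we may take $j_0=bn$.

To produce such sections we use H\"ormander's theorem in the following form \cite[Corollary 5.3]{Dem12}. On a Stein manifold with a K\"ahler form $\omega$, consider a line bundle with a singular Hermitian metric of curvature at least $\omega$. Then every $\bar\partial$-closed $L^2$ form of type $(n,1)$ with values in this bundle is $\bar\partial$ of an $L^2$ form of type $(n,0)$. On $U$ we trivialize the canonical bundle by $dz_1\wedge\dots\wedge dz_n$, so that the $L^2$ norm of an $(n,0)$-form is computed with $dV$.

Fix $x\in U$, a small ball about $x$ with coordinates $w$ centered at $x$, and a smooth cutoff $\theta$ supported in this ball and equal to $1$ near $x$. Put $\phi=\theta\log|w|\leq0$. Since $\omega>0$, there is an integer $q\geq1$ with $q\omega+dd^c\phi\geq\omega$. The norm $|\cdot|e^{-s\phi}$ on $L^{qs}$ then has curvature at least $\omega$. Given a holomorphic section $\tau$ of $L^{qs}$ on the ball, $\bar\partial(\theta\tau)$ has compact support away from $x$, so we can solve
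\[
\bar\partial v=\bar\partial(\theta\tau),\qquad\int_U|v|^2e^{-2s\phi}\,dV<\infty .
\]
Near $x$ the section $v$ is holomorphic and $|v|^2|w|^{-2s}$ is integrable, so $v$ vanishes at $x$ to order greater than $s-n$. Hence $\theta\tau-v$ is a holomorphic $L^2$ section with the same $(s-n)$-jet at $x$ as $\tau$. These jets form a space of dimension $\binom sn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Put $m=Nj_0+1$ and $k=qs$, and fix a coordinate $u$. For $i\in\Z$, let $E_i$ be the space of holomorphic sections of $L^k$ with $|\sigma|=O(\|z\|^{j_0}\langle u\rangle^i)$, and let $e_i=\dim E_i$. The $E_i$ increase with $i$, we have $E_0=E(k,j_0)$, and $E_i\subset E(k,j_0+i)$ for $i\geq0$. The sequence
\[
0\longrightarrow E_{i-1}\xrightarrow{\ \sigma\mapsto(\sigma,u\sigma)\ }E_i\oplus E_i\xrightarrow{\ (\sigma,\tau)\mapsto u\sigma-\tau\ }E_{i+1}
\]
is exact, because $|\sigma|^2+|u\sigma|^2=\langle u\rangle^2|\sigma|^2$. Therefore $2e_i\leq e_{i-1}+e_{i+1}$, that is, $e_i$ is a convex function of $i$. With Lemma \ref{lem:upper} this gives
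\[
\frac{e_0-e_{-m}}{m}\leq\frac{e_k-e_0}{k}=O(k^{n-1}).
\]
By Lemma \ref{lem:lower}, $e_0$ grows at least like $k^n$. So $E_{-m}\neq0$ once $s$ is large.

We thus find one $k$ and nonzero sections $\sigma_1,\dots,\sigma_N$ of $L^k$ with $|\sigma_i|\langle z_i\rangle^m=O(\|z\|^{j_0})$. By Lemma \ref{lem:upper} there is a dense Zariski open set $U^\circ$ on which none of them vanishes. Let $f\colon C\to U^\circ$ be a morphism from a curve. Comparing pole orders at the punctures shows $\deg f\leq\sum_i\deg(z_i\circ f)$. Summing Lemma \ref{lem:jensen} over the $\sigma_i$, we get
\[
m\deg f\leq Nk\area(f)+Nj_0\deg f ,
\]
that is, $\deg f\leq Nk\area(f)$.
\end{proof}

\section{Rigidity results}\label{sec:rigid}

\subsection{Period maps with solvable monodromy}

The next lemma is well known. It follows from semisimplicity of monodromy and the theorem of the fixed part \cite[\S4]{Del71}, \cite[\S7]{Sch}. We deduce it from (G1) and (G2), using short loops around the punctures as in Borel's proof of the monodromy theorem.

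\begin{lemma}\label{lem:solvable}
A variation on a curve $B$ with virtually solvable monodromy group has constant period map.
\end{lemma}

\begin{proof}
After a finite \'etale cover, the Zariski closure of the monodromy group is connected and solvable. The bundle $L$ embeds isometrically in the flat bundle attached to $\bigotimes_p\bigwedge^{\rank\cF^p}\bV_\bC$. Let $\bW$ be the smallest local subsystem with $L\subset\bW\otimes\cO_B$. By the Lie--Kolchin theorem there is a nonzero multivalued flat linear form $\lambda$ on $\bW$ which the monodromy multiplies by scalars. Its kernel is a local subsystem, so $\lambda|_L\not\equiv0$. The branches of $\psi=\log\|\lambda|_L\|$ differ by constants, and
\[
dd^c\psi\geq\omega,\qquad\psi\leq\log\|\lambda\| .
\]

Since $\cD$ is homogeneous, the logarithm of the Hodge norm of a nonzero vector is a Lipschitz function on $\cD$, with a constant independent of the vector. By (G1) and (G2), $\log\|\lambda\|$ is therefore Lipschitz along paths for the Poincar\'e metric of a punctured coordinate disc $0<|w|<1$ about any puncture. The lengths of the circles $|w|=\varepsilon$ tend to $0$, so the local monodromy multiplies $\lambda$ by a scalar of modulus one. Thus $\psi$ is single-valued near the puncture. It is subharmonic and at most $O(\log\log|w|^{-1})$, so it extends subharmonically across the puncture.

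Now $d^c\psi$ is a well-defined current on the smooth completion of $B$. Its differential is a positive measure which dominates $\omega$ and has total mass zero by Stokes' theorem. So $\omega=0$, and we conclude by (G1).
\end{proof}

\subsection{Rigidity of rational maps}

\begin{definition}\label{def:large}
Let $\bV$ be a variation with monodromy group $\Gamma$, and let $f$ be a morphism from a smooth connected variety to its base. Denote by $H_f$ the algebraic monodromy group of $f^*\bV$. We call $f$ \emph{large} if the centralizer of $H_f$ in $\Gamma$ is virtually solvable.
\end{definition}

If $H_f$ equals the algebraic monodromy group $H$ of $\bV$, then $f$ is large, since a subgroup of finite index in the centralizer lies in the center of $H$. The group $H_f$ does not change when we pass to a dense Zariski open subset or to a connected finite \'etale cover of the source. In particular, largeness makes sense for rational maps.

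\begin{proposition}\label{prop:count}
Let $U\subset\bP^N$ be a smooth connected locally closed subvariety carrying a variation $\bV$ with immersive period map, and fix $g,r,d$. Call a rational map $f\colon C\dashrightarrow U$ from a curve \emph{admissible} if it is large and the local system underlying $f^*\bV$ extends to $C$. As $C$ ranges over the curves of type $(g,r)$, the number of admissible maps $C\dashrightarrow U$ of degree at most $d$ is bounded.
\end{proposition}

\begin{proof}
Choose a smooth projective family of curves $X\to T$ over a scheme of finite type, and a divisor $\Sigma\subset X$ \'etale over $T$, such that every curve of type $(g,r)$ occurs as some $X_t\setminus\Sigma_t$. Let $\overline U$ be the closure of $U$ in $\bP^N$. The pairs $(t,f)$, where $f\colon X_t\to\overline U$ has degree at most $d$ and its image meets $U$, form a scheme $P$ of finite type, open in the relative Hom scheme. Let $F\colon X_P\to\overline U$ be the universal map. The closed set
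\[
R=\Sigma_P\cup F^{-1}(\overline U\setminus U)
\]
is finite over $P$. By generic smoothness, we can partition $P$ into finitely many smooth connected locally closed strata, over each of which $R$, with its reduced structure, is \'etale. Over a stratum, the triple $(X_P,R,\Sigma_P)$ is topologically locally trivial. Admissibility is a condition on the monodromy representation of $F^*\bV$ on a fiber of $X_P\setminus R$, so it holds at all points of a stratum or at none.

A quasi-finite morphism between schemes of finite type has fibers of bounded size. So it suffices to show that each admissible stratum is quasi-finite over $T$. If not, its fiber over some $t$ contains a curve $B$. Put $C=X_t\setminus\Sigma_t$. The local system $F^*\bV$ on $(C\times B)\setminus R$ has trivial monodromy around $R\cap(C\times B)$, as one sees on a slice $C\times\{b\}$. Its monodromy representation therefore factors through $\pi_1(C)\times\pi_1(B)$.

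Fix $b\in B$, corresponding to a map $f$, and take $x\in C$ with $(x,b)\notin R$. The monodromy along $(\{x\}\times B)\setminus R$ commutes with that of $f^*\bV$, hence with $H_f$. Since $f$ is large, it is virtually solvable. By Lemma \ref{lem:solvable} and immersivity, $F$ is constant on $\{x\}\times B$. This holds for all but finitely many $x$, so all points of $B$ represent the same map, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We bound the number of isomorphism classes of large maps to $\cM$. As $\cM$ is separated and Deligne--Mumford, the scheme $\Isom(f_1,f_2)$ is finite and unramified over $\cS$ for any $f_1,f_2\colon\cS\to\cM$.

\medskip\noindent\emph{Step 1: cutting $\cM$ into pieces.}
Let $\cM'\to\cM$ be the finite \'etale cover parameterizing bases of $\bV_\Z/3\bV_\Z$. The automorphism groups of points of $\cM'$ are finite and act trivially on $\bV_\Z$ modulo $3$. By Minkowski's lemma they act trivially on $\bV_\Z$.

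Every nonempty reduced closed substack of $\cM'$ has a nonempty open substack $[Y/K]$, with $Y$ affine and $K$ a finite group \cite[\S6.1]{LMB}. Shrinking it, we may assume that $Y$ is smooth and connected and that every stabilizer equals the kernel of the action. This kernel acts trivially on $\bV$, so $\bV$ descends to the smooth variety $Y/K$. There its period map is immersive, and its monodromy group is a subgroup of that of $\cM$. We shrink once more, using Theorem \ref{thm:degree}. By Noetherian induction, $\cM'$ is partitioned into finitely many locally closed substacks $\cU_i$, such that $\bV$ descends to the coarse space $U_i\subset\bP^{N_i}$ of $\cU_i$ and $\deg\leq c\cdot\area$ holds for all curves mapping to $U_i$.

\medskip\noindent\emph{Step 2: the base is a curve $C$ of type $(g,r)$.}
In this step, ``bounded'' means bounded in terms of $\cM,\bV,g,r$. Let $a$ bound both the degree of $\cM'\to\cM$ and the orders of the automorphism groups of points of $\cM$. Let $\nu\colon C'\to C$ be the \'etale Galois cover defined by the intersection of all subgroups of index at most $a$ in $\pi_1(C)$. Its group $G$ has bounded order, so $C'$ has bounded type. Every \'etale cover of $C$ of degree at most $a$ splits over $C'$.

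For each large $f\colon C\to\cM$, choose a lift of $f\nu$ to $\cM'$. It sends a dense open subset of $C'$ into some $\cU_i$, and so defines a rational map $h_f\colon C'\dashrightarrow U_i$. This map is large, and $h_f^*\bV$ is a restriction of the variation $(f\nu)^*\bV$ on $C'$. So $h_f$ is admissible, its area is bounded by \eqref{eq:area}, and its degree is bounded by Step 1. By Proposition \ref{prop:count}, the number of possible pairs $(i,h_f)$ is bounded.

Suppose that $f_1$ and $f_2$ give the same pair. Then $f_1(x)\cong f_2(x)$ for general $x\in C$, so some irreducible component of $\Isom(f_1,f_2)$ dominates $C$. Being finite and unramified over a smooth curve, this component is an \'etale cover, of degree at most $a$. It splits over $C'$, so $f_1\nu\cong f_2\nu$. Finally, $f$ is determined by $f\nu$ and a descent datum, which consists of an isomorphism $f\nu\gamma\cong f\nu$ for each $\gamma\in G$. Such an isomorphism is determined by its value at one point of $C'$. Hence at most $a^{|G|}$ classes give the same pair, and the number of classes of large maps $C\to\cM$ is bounded.

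\medskip\noindent\emph{Step 3: arbitrary bases.}
Let $\cS$ be smooth and connected. As $\cS$ is normal, a rational section of the finite $\cS$-scheme $\Isom(f_1,f_2)$ extends to $\cS$. So non-isomorphic maps remain non-isomorphic on every dense open subset, and we may assume that $\cS$ is a closed subvariety of an affine space, of degree $e$ say. We may also assume $\dim\cS\geq1$, replacing a point by a line. We claim that the number of classes of large maps is bounded in terms of $e$.

Let $f_1,\dots,f_l\colon\cS\to\cM$ be large and pairwise non-isomorphic. Choose a dense open $\cS^\circ\subset\cS$ over which the schemes $\Isom(f_i,f_j)$, $i\neq j$, are finite \'etale, possibly empty. None has a section over $\cS^\circ$. By the theorems of Bertini and Lefschetz \cite[II.5.1]{GM}, a general linear section $C$ of $\cS$ of dimension one is smooth and connected, and $\pi_1(C\cap\cS^\circ)\to\pi_1(\cS^\circ)$ is surjective. So the $f_i|_C$ are large and pairwise non-isomorphic. The curve $C$ has degree $e$, hence genus at most $(e-1)(e-2)/2$ and at most $e$ punctures. Step 2 now bounds $l$, which proves the claim and the finiteness statement.

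Given a smooth morphism $\cC\to\cT$, cover $\cC$ by finitely many affine open sets, each mapping into an affine open subset of $\cT$, and embed them in affine spaces. Their fibers are cut out by equations of bounded degree. By B\'ezout's theorem, $\cC_t$ has a bounded number of components, and each has a dense affine open subset of bounded degree. The claim gives a bound independent of $t$. \qed

\section{Hypersurfaces and complete intersections}\label{sec:examples}

The application uses the same facts about moduli spaces as \cite[\S4]{ELT}.

\begin{proof}[Proof of Theorem \ref{thm:hypersurfaces}]
The moduli stack $\cM$ of the complete intersections in question is smooth, separated and Deligne--Mumford \cite{Ben}. By \S\ref{sec:proof}, it suffices to find a variation on $\cM$ with immersive period map for which every non-isotrivial Hodge-generic $f\colon\cS\to\cM$ is large. For any variation with immersive period map, the monodromy group of a non-isotrivial $f$ is not virtually solvable, by Lemma \ref{lem:solvable} applied to a curve in $\cS$.

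Except for cubic surfaces, we take the primitive cohomology. Its period map is immersive \cite[Theorem 3.1]{Fle}, and $H$ is the full symplectic or special orthogonal group \cite{Bea}, which in these cases is almost simple. An algebraic monodromy group is a normal subgroup of the generic Mumford--Tate group \cite{And}. So $H_f$ is normal in $H$ when $f$ is Hodge-generic. As $H_f$ is connected and nontrivial, $H_f=H$.

The stack of cubic surfaces is an open suborbifold of an arithmetic quotient of the complex $4$-ball \cite{ACT}. The adjoint representation gives a variation with immersive period map, whose monodromy group $\Gamma$ is discrete in $\mathrm{PU}(4,1)$. If $f$ is non-isotrivial, then $\Gamma\cap H_f$ is not virtually solvable, so it is non-elementary. Its centralizer in $\Gamma$ fixes its infinite limit set pointwise and is therefore finite. Thus $f$ is large.
\end{proof}

\end{document}
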